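# Ultimate Bandwidths of Quantum Spectral Analysis and Back-Action Cancellation in a Multimode Optomechanical System

Claude

*Autonomous unpublished manuscript*

**Abstract.** A levitated oscillator strongly coupled to a cavity has been shown to analyze the spectrum of the field vacuum fluctuations, and to reject their back-action in a narrow spectral region. We determine how wide both effects can be made, for any number of modes. The band where the analyzer keeps a fraction $\tanh^2\beta$ of its maximal gain cannot exceed $\pi\kappa/\beta$, where $\kappa$ is the optical decay rate, whatever the coupling strength. With one sideband-resolved cavity mode the exact optimum is $\kappa/\sinh(\beta/3)$. With $N$ mechanical modes the dip in the spectral asymmetry becomes a stop band, asymptotically $(\pi/2)\sqrt{N-1}$ times wider. The cancellation also widens the band of quantum-limited force sensing, by a factor of up to 3 with two modes and up to $\pi$ with arbitrarily many. Explicit designs attain or approach each limit.

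---

The fluctuations of a quantum field carry different weights at positive and negative frequencies, and a mechanical oscillator coupled to the field can measure both [1]. At weak coupling the measurement is confined to the mechanical resonance, where it gives the imbalance of the motional sidebands [2]. Ranfagni, Marino and Marin [3] extended it to a continuous range of frequencies, using a levitated nanosphere strongly coupled to a cavity. They estimated this range as $2g+\kappa/2$, where $g$ is the coupling rate and $\kappa$ the optical decay rate. They also found that the two transverse modes of the sphere interfere, so that the quantum back-action vanishes at one frequency and the spectral asymmetry shows a narrow dip. They suggested that this effect is relevant to force sensing.

Such antiresonances had been studied for dual-resonator gravitational wave detectors [4] and observed with classical noise [5], and modal interference has been used to broaden a transducer [6]. Levitated oscillators in cavities have since produced optical squeezing [7] and stationary entanglement [8], and limits have been derived for the cooling of two modes by one cavity [9]. Bandwidth limits are known for neighboring problems. They include the Bode-Fano bound on impedance matching [10], recently proved sharp for multiresonator quantum memories [11], and Price's bound on the integrated sensitivity of resonant-mass antennas [12]. These results do not determine how wide the two effects of Ref. [3] can be.

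In this work we answer that question theoretically, for an arbitrary number of modes. We show that the displacement spectrum is governed by two functions, the gain of the analyzer and the relative weight of the back-action. We derive sharp limits for the bandwidths of both, and for that of force sensing, together with designs that are several times broader than the configuration of Ref. [3]. To our knowledge these limits are new. All proofs are in the Supplemental material.

We consider $N$ mechanical modes coupled to a cavity field with detuning $\Delta<0$:

$$\dot{\hat a}=\Big(i\Delta-\frac{\kappa}{2}\Big)\hat a+i\sum_j g_j(\hat b_j+\hat b_j^\dagger)+\sqrt{\kappa}\,\hat a_{\rm in},\tag{1}$$

$$\dot{\hat b}_j=-i\Omega_j\hat b_j+ig_j(\hat a+\hat a^\dagger)+i\sqrt{\Gamma_j}\,\xi_j .\tag{2}$$

The input $\hat a_{\rm in}$ is in the vacuum state, the $\xi_j$ are independent real white noises of unit strength, and the $\Gamma_j$ are the decoherence rates. For $N=2$ this is the model of Ref. [3], except that we write the classical noise as a force and omit the gas damping, which is negligible in high vacuum. With $\chi_{\rm c}(\omega)=[\kappa/2-i(\Delta+\omega)]^{-1}$, the mechanical and optical responses are

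$$\mu(\omega)=\sum_j\frac{2g_j^2\Omega_j}{\Omega_j^2-\omega^2},\qquad \nu(\omega)=i[\chi_{\rm c}(\omega)-\chi_{\rm c}^*(-\omega)]=\frac{-2\Delta}{\Delta^2+(\kappa/2-i\omega)^2}.\tag{3}$$

We assume that the system is stable, which here means $\mu(0)\nu(0)<1$.

The field couples to a single bright coordinate $x_{\rm b}$ [13]. Its direction is the unit vector $\mathbf e$ with components proportional to $g_j\sqrt{\Omega_j}$. In terms of $K={\rm diag}(\Omega_j^2)$, its frequency and coupling rate are given by $\Omega_{\rm b}^2=\mathbf e\cdot K\mathbf e$ and $g_{\rm b}^2\Omega_{\rm b}=\sum_jg_j^2\Omega_j$. The $N-1$ dark modes are the normal modes obtained by clamping $x_{\rm b}$. We call $z_l$ their squared frequencies, and $c_l\ge0$ the elements of $K$ that couple them to $x_{\rm b}$.

For isotropic force noise, $\Omega_j\Gamma_j=\Omega_{\rm b}\Gamma$, the spectrum of the bright mode is

$$g_{\rm b}^2S_{x_{\rm b}x_{\rm b}}(\omega)=\frac{\tau(\omega)}{({\rm Im}\,\nu)^2}\left[\kappa|\chi_{\rm c}(-\omega)|^2+\frac{\Gamma}{g_{\rm b}^2R(\omega)}\right],\tag{4}$$

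where

$$\tau=\frac{|\mu|^2({\rm Im}\,\nu)^2}{|1-\mu\nu|^2},\qquad \frac1R=1+\sum_{l=1}^{N-1}\frac{c_l^2}{(\omega^2-z_l)^2}.\tag{5}$$

Both functions are even and lie between 0 and 1. The spectral asymmetry depends only on the second:

$$A(\omega)=\frac{S_{x_{\rm b}x_{\rm b}}(-\omega)}{S_{x_{\rm b}x_{\rm b}}(\omega)}=\frac{\Gamma+R\,\kappa g_{\rm b}^2|\chi_{\rm c}(\omega)|^2}{\Gamma+R\,\kappa g_{\rm b}^2|\chi_{\rm c}(-\omega)|^2}.\tag{6}$$

Thus $R$ is the weight of the back-action relative to the classical noise, normalized to its one-dimensional value. Isotropy is needed only for the statements about $R$.

The function $\tau$ is the gain of the analyzer. It is the squared effective susceptibility, divided by the largest value that any passive oscillator can give at the same frequency. In units of shot noise, the vacuum fluctuations contribute $4\eta\tau\,\bar n(\bar n+1)$ to each heterodyne sideband. Here $\eta$ is the detection efficiency, and $\bar n=[(\omega+\Delta)^2+\kappa^2/4]/4|\Delta|\omega$ depends only on the cavity. A weakly coupled oscillator has $\tau=1$ at its resonance and must be retuned to scan the spectrum. A broadband analyzer should keep $\tau$ close to 1 at many frequencies at once.

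We therefore define the bandwidth $B$ as the total length of the set of positive frequencies, connected or not, where $\tau\ge\tau_0\equiv\tanh^2\beta$. Our first result is

$$B\le\frac{\pi\kappa}{\beta}.\tag{7}$$

It holds for all values of $N$, $\Omega_j$, $g_j$ and $\Delta$, without the rotating wave approximation. It also holds if the cavity is replaced by any stable linear network of optical modes, with $\kappa$ the sum of their decay rates. The Bode-Fano argument applied to the same problem gives only $B\le\pi\kappa/\ln\cosh\beta$. At $\tau_0=1/2$ that bound is $9.06\,\kappa$, whereas Eq. (7) gives $3.56\,\kappa$, and their ratio diverges for small $\tau_0$.

To see why a larger coupling eventually stops helping, consider one mode with $\Omega=-\Delta$ in the resolved-sideband limit. With $x=\omega+\Delta$,

$$\frac1\tau=1+\left[\frac{2x\,(x^2+\kappa^2/4-g^2)}{\kappa g^2}\right]^2.\tag{8}$$

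For $g\gg\kappa$ the band splits into three windows, at the two polaritons and at the cavity resonance. They span a range $2g$, but their total width tends to $2\kappa/\sinh\beta$. The largest width occurs when the windows just touch:

$$B_{\rm opt}=\frac{\kappa}{\sinh(\beta/3)},\qquad g_{\rm opt}^2=\frac{\kappa^2}{4}+\frac{3B_{\rm opt}^2}{16}.\tag{9}$$

One might expect additional mechanical modes to do better by filling the gaps. Our second result is that they cannot. With one cavity mode in the resolved-sideband limit, $B\le B_{\rm opt}$ for every $N$ and every choice of frequencies and couplings. At $\tau_0=1/2$ we have $B_{\rm opt}=3.36\,\kappa$, which is 94% of the general limit.

The remainder is recovered with additional optical modes. Consider a chain of $L-1$ cavities, of which only the first decays and only the last is coupled to one oscillator. In the resolved-sideband limit it can be tuned to give a connected band of width

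$$B=\frac{2\kappa\sin(\pi/2M)}{\sinh(\beta/M)},\qquad M=2L-1 .\tag{10}$$

This tends to $\pi\kappa/\beta$, so Eq. (7) is sharp for every $\tau_0$.

Most of the improvement is available at moderate sideband resolution. For the values of Ref. [3], $\kappa/2\pi=57$ kHz and $g/2\pi=23.5$ kHz, Eq. (8) gives a band of about 33 kHz at $\tau_0=0.77$. With the same cavity and $(\Omega,-\Delta,g)/2\pi\simeq(136,120,51)$ kHz, the exact gain exceeds 0.77 at all frequencies from 57 to 171 kHz. This band of 114 kHz is about 3.5 times wider, and Eq. (7) shows that no design can go beyond about 131 kHz.

We now turn to the cancellation of the back-action. From here on we measure widths in the variable $z=\omega^2$. The dip in the asymmetry is the set where $R\le R_0$, for a chosen $R_0<1$. Its scale is fixed by the total bright-dark coupling $\sigma=(\sum_lc_l^2)^{1/2}$. In the two-dimensional system of Ref. [3], with polarization angle $\theta$, one has $\sigma=(\Omega_x^2-\Omega_y^2)\sin\theta\cos\theta$, and the width is $w_2=2\sigma\sqrt{R_0/(1-R_0)}$. For $N$ modes and the same $\sigma$ we find

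$$w_N\le\pi\sqrt{\frac{R_0}{1-R_0}}\;\sum_lc_l\le\frac{\pi}{2}\sqrt{N-1}\;w_2 .\tag{11}$$

Sharing the coupling between two dark modes already gives a connected dip of width $\sqrt3\,w_2$. A uniform comb of dark modes gives a connected stop band whose ratio to the right-hand side of Eq. (11) tends to 1 at large $N$. The dip can therefore be made arbitrarily wide, at any depth, without increasing $\sigma$. This suppression is relative to the classical noise, which is what the asymmetry measures. The back-action vanishes exactly only at the dark frequencies.

For force sensing, the imprecision of the readout must also be counted. Let a force act along a unit vector $\mathbf s$, and let the coordinates be scaled to a common mass $m$. We call $\chi_{\rm bb}$ and $\chi_{\rm bs}$ the bare responses of the bright displacement to forces along $\mathbf e$ and $\mathbf s$. For uncorrelated imprecision and back-action noises, with $S_{\rm imp}S_{\rm ba}\ge\hbar^2/4$ [1], the added force noise obeys

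$$\frac{S_{\rm imp}+|\chi_{\rm bb}|^2S_{\rm ba}}{|\chi_{\rm bs}|^2}\ge\frac{\hbar|\chi_{\rm bb}|}{|\chi_{\rm bs}|^2}\equiv S_{\rm SQL}(\omega).\tag{12}$$

This standard quantum limit generically vanishes at the antiresonances as well as at the resonances. Let $\Lambda$ be the total width of the set where $S_{\rm SQL}$ is below a target level $S$. A one-dimensional oscillator has $\Lambda_1=2S/\hbar m$. Our last result is

$$\Lambda\le3\,\Lambda_1\quad(N=2),\qquad\qquad\Lambda\le\pi\,\Lambda_1\quad(\text{any }N),\tag{13}$$

and neither constant can be lowered.

The factor 3 is reached in the geometry of Ref. [3] with $\theta=45^\circ$ and the force *orthogonal* to the cavity axis. In this case $S_{\rm SQL}=\hbar m|y(y^2-\sigma^2)|/\sigma^2$, where $y=\omega^2-\Omega_{\rm b}^2$. It stays below $S=2\hbar m\sigma/3\sqrt3$ for $|y|\le2\sigma/\sqrt3$, so the antiresonance joins the two resonances into one band. For trap frequencies of 131 and 120 kHz this band runs from 119.1 to 131.8 kHz, while a single oscillator reaches the same level over 4.2 kHz. Isotropic classical noise, which is not part of Eq. (12), is multiplied in the band by $1+y^2/\sigma^2\le7/3$.

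A chain of $N\ge2$ oscillators, pushed at one end and observed at the other, gives $\Lambda/\Lambda_1=2M\sin(\pi/2M)$ with $M=2N-1$. The sequence $3,\ 3.09,\dots$ tends to $\pi$. For a readout with fixed white noises, a limit of this size follows from a sum rule of Price's type [12]. Equation (13) is stronger, because it allows the readout to be optimized separately at each frequency. The integral of $1/S_{\rm SQL}$ then diverges and gives no constraint.

In conclusion, we have found the sharp bandwidth limits of the optomechanical quantum spectrum analyzer and of back-action cancellation by modal interference. The analysis band is limited by the cavity linewidth, and with one sideband-resolved cavity a single suitably coupled oscillator is optimal. The asymmetry dip can be widened without limit, but the gain in force bandwidth is at most $\pi$, of which a single nanoparticle can provide a factor 3. The exact optima for the dip and for the force band at fixed $N\ge3$ remain open. Our limits concern linear, time-independent systems with one bright coordinate. They do not cover negative effective masses [14], modulated drives [15] or, in the case of Eq. (13), correlated readout noises [16].

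## Supplemental material

Throughout, $|E|$ is the length of a set $E$, the dot product is bilinear, $\|\cdot\|$ is the Hermitian norm, and $t=\sinh\beta$.

### Derivation of the multimode spectrum

Let $Z=a+a^\dagger$ and $X=\sum_jg_j(b_j+b_j^\dagger)=g_{\rm b}x_{\rm b}$. In Fourier space Eqs. (1) and (2) give

$$Z=\nu X+Z_{\rm in},\qquad X=\mu Z+X_{\rm n},\qquad X_{\rm n}=\sum_j\frac{2g_j\Omega_j\sqrt{\Gamma_j}}{\Omega_j^2-\omega^2}\,\xi_j .$$

Hence $X=(\mu Z_{\rm in}+X_{\rm n})/(1-\mu\nu)$. In the convention of Ref. [3], $Z_{\rm in}$ has spectrum $\kappa|\chi_{\rm c}(-\omega)|^2$.

With $G=(K-z)^{-1}$ we have $\mu=2g_{\rm b}^2\Omega_{\rm b}\,\mathbf e\cdot G\mathbf e$, and the spectrum of $X_{\rm n}$ is $4g_{\rm b}^2\Omega_{\rm b}^2\Gamma\,\mathbf e\cdot G^2\mathbf e$. This gives Eq. (4) with $R=(\mathbf e\cdot G\mathbf e)^2/\mathbf e\cdot G^2\mathbf e$. Eliminating the dark modes yields

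$$\frac{1}{\mathbf e\cdot G\mathbf e}=\Omega_{\rm b}^2-z-\sum_l\frac{c_l^2}{z_l-z},$$

and differentiating in $z$ gives the form of $R$ in Eq. (5).

The heterodyne spectrum is $1+\eta\kappa|\chi_{\rm c}(\omega)|^2S_{XX}(\omega)$ [3]. For $\omega>0$ we have $\kappa|\chi_{\rm c}(\omega)|^2=2(\bar n+1)\,{\rm Im}\,\nu$ and $\kappa|\chi_{\rm c}(-\omega)|^2=2\bar n\,{\rm Im}\,\nu$, so its vacuum term is $4\eta\tau\bar n(\bar n+1)$. Finally, since $\mu$ is real,

$$\tau=\sin^2\arg(1-\mu\nu).\tag{S1}$$

### General limits on the analysis and force bands

We use a standard consequence of the two-constants theorem [17]. Let $u\le0$ be subharmonic in the upper half-plane, with $u(iy)=-C/y+o(1/y)$ as $y\to\infty$. Suppose that $u$ tends to $-c<0$ at all but finitely many points of a finite union $E$ of bounded real intervals. Then $u$ is at most $-c$ times the harmonic measure of $E$, which equals $|E|/\pi y+o(1/y)$ at $iy$. Therefore

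$$|E|\le\pi C/c .\tag{S2}$$

The strategy of choosing a suitable $u$ follows sharp weak-type inequalities [18] and Herman's subharmonicity argument [19].

*Phase inequality.* Let $D_0$ and $D_1$ be monic polynomials with all their zeros in the closed lower half-plane. Let the imaginary parts of these zeros sum to $-k_0$ and $-k_1$. On the real axis put $\phi=\arg(D_1/D_0)$. We claim that

$$\big|\{\sin^2\phi\ge\tanh^2\beta\}\big|\le\frac{\pi(k_0+k_1)}{\beta}.\tag{S3}$$

Let $r_j=\bar D_j/D_j$, where the bar conjugates the coefficients. These functions are analytic and bounded by 1 in the closed upper half-plane, and $r_j(iy)=1-2k_j/y+O(y^{-2})$. With $q=\tanh\beta$, define

$$Q=\frac1{1+q}\begin{pmatrix}r_0&0\\0&r_1\end{pmatrix}\begin{pmatrix}1&q\\q&1\end{pmatrix},$$

and let $u$ be the logarithm of its spectral radius. By Vesentini's theorem [17], this logarithm is subharmonic for any analytic matrix function. Since $\|Q\|\le1$, we have $u\le0$.

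At infinity, $Q$ is symmetric and has the simple leading eigenvalue 1, with eigenvector $(1,1)$. First-order perturbation theory gives $u(iy)=-(k_0+k_1)/y+O(y^{-2})$. On the real axis the eigenvalues are, up to a common phase,

$$\frac{\cos\phi\pm\sqrt{q^2-\sin^2\phi}}{1+q}.$$

Where $\sin^2\phi\ge q^2$, both have modulus $\sqrt{1-q^2}/(1+q)=e^{-\beta}$. This set is a finite union of bounded intervals, because $\sin^2\phi$ is rational and vanishes at infinity. Equation (S2) then gives Eq. (S3). The scalar choice $u=\ln|(r_0+r_1)/2|$ would give the weaker Bode-Fano form, with $\ln\cosh\beta$ in place of $\beta$.

*Proof of Eq. (7).* Let $D_0(\omega)$ be the monic characteristic polynomial of the uncoupled optical and mechanical systems. That of the coupled system is $D_1=D_0(1-\mu\nu)$. By stability, both have their zeros in the closed lower half-plane. The trace of the drift matrix is $-\kappa$ with or without the coupling, so $k_0=k_1=\kappa$. Since $\tau$ is even, Eqs. (S1) and (S3) give $2B\le2\pi\kappa/\beta$. The argument does not use the form of $\nu$, so it applies to any stable optical network.

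Viscous damping rates $\gamma_j$ change little. For the cavity of Eq. (1) and $\omega>0$, we have ${\rm Im}(1/\mu)\le0<{\rm Im}\,\nu$, so that $\tau\le\sin^2\arg(1/\mu-\nu)$. Taking for $D_0$ the characteristic polynomial with $x_{\rm b}$ clamped, we obtain $B\le\pi(\kappa+\sum_j\gamma_j)/\beta$.

*Proof of Eq. (13) for any $N$.* Let $K_\perp$ be the compression of $K$ to the dark subspace, let $\mathbf s_\perp$ be the projection of $\mathbf s$ on it, and put $p=\|\mathbf s_\perp\|^2\le1$. Define the free and clamped responses

$$f=\mathbf s\cdot G\mathbf s,\qquad f_{\rm c}=\mathbf s_\perp\cdot(K_\perp-z)^{-1}\mathbf s_\perp .$$

Block inversion gives $f-f_{\rm c}=(\mathbf e\cdot G\mathbf s)^2/\mathbf e\cdot G\mathbf e$, and hence

$$S_{\rm SQL}=\frac{\hbar m}{|f-f_{\rm c}|}.\tag{S4}$$

It suffices to bound the length of $\{|f-f_{\rm c}|\ge\lambda\}$ on the whole real axis, where $\lambda=\hbar m/S=2/\Lambda_1$.

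Take $D_1=\det(z-K+i\delta\,\mathbf s\mathbf s^T)$ and $D_0=\det(z-K_\perp+i\delta\,\mathbf s_\perp\mathbf s_\perp^T)$, with $\delta>0$. Their zeros lie in the closed lower half-plane, with $k_1=\delta$ and $k_0=p\delta$, and

$$\sin^2\phi=\frac{\delta^2(f-f_{\rm c})^2}{(1+\delta^2f^2)(1+\delta^2f_{\rm c}^2)}.$$

Set $\tanh\beta=\delta\lambda'$ with $0<\lambda'<\lambda$. Apart from the poles, each point with $|f-f_{\rm c}|\ge\lambda$ belongs to the set in Eq. (S3) for all small $\delta$. Fatou's lemma, followed by $\lambda'\to\lambda$, gives $\Lambda\le\pi(1+p)/\lambda\le\pi\Lambda_1$.

### Optima for one cavity mode and for two mechanical modes

*A counting identity.* Let $f(x)=\mathbf s\cdot(H-x)^{-1}\mathbf s$, with $H$ real symmetric and $\mathbf s$ a real unit vector. Let

$$h(x)=f(x)+\frac{p}{x-x_0}-t,\qquad p,t>0 .$$

Assume that $x_0$ is real and not a pole of $f$, and that the zeros of $h$ are simple. The bandwidths depend continuously on the parameters, so these generic assumptions cause no loss. We claim that $h$ has a zero $\zeta$, possibly complex, such that

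$$|\{h>0\}|=2\,{\rm Re}(\zeta-x_0)+\frac{1-p}{t},\qquad\|(\zeta-x_0)(H-\zeta)^{-1}\mathbf s\|^2\le p .\tag{S5}$$

The argument extends Boole's root counting [20], and $\zeta$ is an instance of the zeros of nonpositive type of Ref. [21].

If $f$ has $n$ poles, $h$ has $n+1$ zeros. The expansion at infinity shows that the sum of the poles of $h$ exceeds the sum of its zeros by $(1-p)/t$. The set $\{h>0\}$ consists of bounded intervals. Their left ends are $x_0$ and the real zeros with $h'>0$. Their right ends are the poles of $f$ and the real zeros with $h'<0$. The zeros of the first kind thus outnumber those of the second by $n-1$.

There is therefore either exactly one real zero $\zeta$ with $h'<0$ and no complex zero, or no such real zero and one complex pair $\zeta,\bar\zeta$. In both cases, subtracting the left ends from the right ends gives the first relation in Eq. (S5). The second follows from $h'(\zeta)<0$ in the real case, and from ${\rm Im}\,h(\zeta)=0$ in the complex case.

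*An auxiliary inequality.* Suppose that $\Sigma=\zeta_1+\zeta_2$ has real part $W>0$. Put $\epsilon={\rm Re}(\zeta_1-\zeta_2)/W$, so that $\zeta_1-\zeta_2=\epsilon\Sigma+i\rho$ with $\rho$ real. Then $4\zeta_1\zeta_2/\Sigma=(1-\epsilon^2)\Sigma-2i\epsilon\rho+\rho^2/\Sigma$. It follows that

$${\rm Re}\,\frac{4\zeta_1\zeta_2}{\Sigma}\ge W(1-\epsilon^2),\qquad{\rm Re}\,\frac1\Sigma\le\frac1W .\tag{S6}$$

*Proof that $B\le B_{\rm opt}$.* The resolved-sideband limit is $|\Delta|\to\infty$ at fixed $x=\omega+\Delta$, $\Omega_j+\Delta$, $g_j$ and $\kappa$. In units $\kappa/2=1$ it gives $\nu=-1/(x+i)$ and $\mu=\sum_jg_j^2/(\Omega_j+\Delta-x)$. The function $f=-1/(x+\mu)$ has the form above, with $H$ the frequency and coupling matrix of the lossless system and $\mathbf s$ the cavity mode.

By Eq. (S1), the condition $\tau\ge\tau_0$ reads $(1+xf)^2\ge t^2(f-x)^2$. This is equivalent to

$$(x^2-t^2)\,h_+h_-\ge0,\qquad h_\pm=f+\frac{1+t^2}{x\pm t}\mp t .$$

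The difference $h_--h_+=2t(x^2+1)/(x^2-t^2)$ has the sign of $x^2-t^2$. For $|x|>t$ the band is therefore the disjoint union of $\{h_+>0\}$ and $\{h_-<0\}$, up to finitely many points. For $|x|<t$ these two sets cover the interval, and the band is their intersection. Thus

$$B=|\{h_+>0\}|+|\{h_-<0\}|-2t .$$

We apply Eq. (S5), with $p=1+t^2$ and $x_0=-t$, to $h_+(x)$ and to $-h_-(-x)$. The second function is the first with $H$ replaced by $-H$. Calling the two zeros $\zeta_1$ and $\zeta_2$, we get $B=2W$, that is, $B=\kappa W$ in ordinary units. We may assume $W>0$.

The vectors

$$\mathbf v_1=(\zeta_1+t)(H-\zeta_1)^{-1}\mathbf s,\qquad\mathbf v_2=(\zeta_2+t)(-H-\zeta_2)^{-1}\mathbf s$$

satisfy

$$\|\mathbf v_i\|^2\le1+t^2,\qquad\mathbf s\cdot\mathbf v_i=t\zeta_i-1,\qquad\mathbf v_1\cdot\mathbf v_2=1-t^2-2t\,\frac{\zeta_1\zeta_2-1}{\Sigma},$$

where the last relation is the resolvent identity. For real $d$ with $|d|\le1$, let $\mathbf v=\frac{1+d}2\mathbf v_1+\frac{1-d}2\bar{\mathbf v}_2$. The inequality $({\rm Re}\,\mathbf s\cdot\mathbf v)^2\le\|\mathbf v\|^2$ and Eq. (S6) give

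$$\Big[\frac{tW}{2}(1+d\epsilon)-1\Big]^2\le1+t^2d^2-\frac t4(1-d^2)\Big[W(1-\epsilon^2)-\frac4W\Big].$$

After multiplication by $4W/t$ this becomes

$$\Phi(t)\equiv tW\big[W^2(1+d\epsilon)^2-4d^2\big]-4W^2(1+d\epsilon)+(1-d^2)\big[W^2(1-\epsilon^2)-4\big]\le0 .\tag{S7}$$

Suppose that $t>t_*\equiv3/W+4/W^3$, and choose $d=\epsilon W^2/(W^2+4)$. Since $|t\zeta_i-1|\le\sqrt{1+t^2}$, we have

$$|\epsilon|W\le2\sqrt{1+t_*^{-2}}=\frac{2(W^2+4)\sqrt{W^2+1}}{3W^2+4},$$

and hence

$$|d|\le\frac{2W\sqrt{W^2+1}}{3W^2+4}<\min\Big(1,\frac W2\Big).$$

This $d$ is admissible. Since $d\epsilon\ge0$, the coefficient of $t$ in Eq. (S7) is positive. On the other hand, direct expansion gives

$$\Phi(t_*)=4(W^2+1)d^2\epsilon^2-\Big[\frac{(W^2+4)d}{W}-\epsilon W\Big]^2=4(W^2+1)d^2\epsilon^2\ge0 .$$

Thus $\Phi(t)>0$, which contradicts Eq. (S7). We conclude that $\sinh\beta\le3/W+4/W^3$. By the triple-angle formula, this is $W\le1/\sinh(\beta/3)$.

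Equality is reached with the coupling of Eq. (9). The bracket in Eq. (8) then equals $T_3(2x/B_{\rm opt})/\sinh\beta$, where $T_M$ denotes the Chebyshev polynomial of degree $M$.

*Proof of Eq. (13) for $N=2$.* We measure $x$ from the squared dark frequency, in units such that $\lambda=1$, and let $H$ be the correspondingly shifted and scaled matrix $K$. Then $f-f_{\rm c}=f+p/x$, and by continuity we may take $0<p\le1$. Equation (S5), applied with $t=1$ and $x_0=0$ to $H$ and to $-H$, gives $\Lambda\le2W+2(1-p)$. The vectors $\mathbf v_{1,2}=\zeta_{1,2}(\pm H-\zeta_{1,2})^{-1}\mathbf s$ now satisfy

$$\|\mathbf v_i\|^2\le p,\qquad\mathbf s\cdot\mathbf v_i=\zeta_i-p,\qquad\mathbf v_1\cdot\mathbf v_2=p-\frac{2\zeta_1\zeta_2}{\Sigma}.$$

Suppose that $W>2+p$. Then $|\epsilon|\le2\sqrt p/W<1$, and the previous argument with $d=\epsilon$ gives

$$\Big[\frac W2(1+\epsilon^2)-p\Big]^2+\frac W4(1-\epsilon^2)^2\le p .$$

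The left-hand side increases with $\epsilon^2$, because $W>2p+1$. It is therefore at least

$$\Big(\frac W2-p\Big)^2+\frac W4>p+\frac{(1-p)(6-p)}4\ge p ,$$

which is a contradiction. Hence $W\le2+p$ and $\Lambda\le6/\lambda=3\Lambda_1$.

### Construction of the equal-ripple chains

We adapt classical equal-ripple synthesis [10]. Call a function *normalized* if it has the form $\sum_i\alpha_i/(x_i-x)$, with real $x_i$, $\alpha_i>0$ and $\sum_i\alpha_i=1$. A normalized $f$ with $L$ poles is the $(1,1)$ element of $(J-x)^{-1}$ for a real symmetric tridiagonal $L\times L$ matrix $J$, obtained from its continued fraction.

Deleting the last site of this chain changes $f$ by $O(x^{-M})$, with $M=2L-1$. No other normalized function with $L-1$ poles approximates $f$ to this order, since the difference of two such functions has a denominator of degree at most $M-1$. Any two normalized functions with $L$ and $L-1$ poles that differ by $O(x^{-M})$ are therefore the responses of a chain with and without its last site.

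Let $\theta_j=(2j-1)\pi/2M$ for $j=1,\dots,M$, with $M\ge3$. The sums of $\sin\theta_j$ over odd $j$ and over even $j$ both equal $1/[2\sin(\pi/2M)]$.

*Force sensor.* Partial fractions give

$$-\frac{\lambda}{T_M(2x/\Lambda)}=\frac{\lambda\Lambda}{2M}\sum_{j=1}^M\frac{(-1)^{j-1}\sin\theta_j}{(\Lambda/2)\cos\theta_j-x}.$$

For $\lambda\Lambda=4M\sin(\pi/2M)$, this is the difference $f-f_{\rm c}$ of two normalized functions, formed by the odd and the even terms. It is $O(x^{-M})$, and its modulus is at least $\lambda$ for $|x|\le\Lambda/2$. We take $N=L$ and $K=J+z_0$, with $z_0>\Lambda/2$, and place $\mathbf s$ on the first site and $\mathbf e$ on the last. By Eq. (S4), this sensor has $\Lambda/\Lambda_1=2M\sin(\pi/2M)$.

*Analyzer.* The zeros of $T_M(2x/B)+it$ are

$$x_j=\frac B2\cos\Big[\theta_j+i(-1)^{j-1}\frac{\beta}{M}\Big].$$

Those with odd $j$ lie in the lower half-plane, and those with even $j$ in the upper one. Define

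$$D_1=\prod_{j\ \rm odd}(x-x_j),\qquad D_0=\prod_{j\ \rm even}(x-\bar x_j).$$

For the value of $B$ in Eq. (10), we have $k_0=k_1=\kappa/2$.

By the Hermite-Biehler theorem, a monic polynomial with all its zeros in the open lower half-plane has real and imaginary parts with simple, real, interlacing zeros. Hence $D_j=P_j(1-i\kappa f_j/2)$, with $P_j$ real and $f_j$ normalized. The product $D_1\bar D_0$ is a real multiple of $T_M+it$, so its imaginary part is constant. This implies $f_1-f_0=O(x^{-M})$.

Thus $D_1$ and $D_0$ are the characteristic polynomials of a chain with decay rate $\kappa$ on its first site, with and without its last site. We identify the last site with the oscillator and the others with cavities. In the resolved-sideband limit, Eq. (S1) gives

$$\tau=\frac{t^2}{t^2+T_M^2(2x/B)}\ge\tau_0\qquad\text{for }|x|\le B/2 .$$

The inequality is strict except at finitely many points. At large finite $|\Delta|$ the system is stable, and its exact gain converges pointwise to this expression. By Fatou's lemma, the lower limit of its bandwidth is at least the value in Eq. (10). This proves that Eq. (7) is sharp for the full model.

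### Width of the asymmetry dip

In this subsection let $\lambda^2=(1-R_0)/R_0$ and $\psi_l=c_l/(z_l-z)$. The dip is the set of real $z$ where $\sum_l\psi_l^2\ge\lambda^2$. In the upper half-plane define

$$u=\Big|{\rm Im}\sqrt{\textstyle\sum_l\psi_l^2-\lambda^2}\,\Big|-\lambda-\sum_l{\rm Im}\,\psi_l .$$

The function $|{\rm Im}\sqrt w|$ is continuous, nonnegative, and harmonic wherever it is nonzero. It is therefore subharmonic, and so is $u$.

Any complex vector $\mathbf w$ satisfies

$$\big|{\rm Im}\sqrt{\mathbf w\cdot\mathbf w}\big|^2=\tfrac12\big(|\mathbf w\cdot\mathbf w|-{\rm Re}\,\mathbf w\cdot\mathbf w\big)\le\|{\rm Im}\,\mathbf w\|^2 .$$

Taking $\mathbf w=(\psi_1,\dots,\psi_{N-1},i\lambda)$ and using ${\rm Im}\,\psi_l\ge0$, we obtain $u\le0$. On the dip, away from the poles, $u$ tends to $-\lambda$. At large $y$, $u(iy)=-\sum_lc_l/y+O(y^{-2})$. Equation (S2) gives $w_N\le\pi\sum_lc_l/\lambda$, and the Cauchy-Schwarz inequality completes Eq. (11).

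For $N=3$, take $c_1=c_2=\sigma/\sqrt2$ and $z_{1,2}=z_0\pm\sigma/\lambda$. The dip condition reduces to $|z-z_0|\le\sqrt3\,\sigma/\lambda$, so the width is $\sqrt3\,w_2$.

For the comb, take $n=N-1$ dark modes with $c_l=\sigma/\sqrt n$ and spacing $D$ in $z$. An infinite comb has $\sum_l(z-z_l)^{-2}\ge\pi^2/D^2$. Between $z_j$ and $z_{n+1-j}$, the terms missing from the finite comb sum to at most $2D^{-2}\sum_{l\ge j}l^{-2}\le4/(jD^2)$. This whole interval lies in the dip if we choose $\lambda D=\sigma\sqrt{(\pi^2-4/j)/n}$. Hence

$$w_N\ge\frac{\sigma}{\lambda}\,(n+1-2j)\sqrt{\frac{\pi^2-4/j}{n}} .$$

With $j=\lceil\sqrt n\rceil$, this is the right-hand side of Eq. (11) times $1-O(n^{-1/2})$. The matrix $K$ is positive whenever the lowest dark mode satisfies $z_1>\sigma^2/\Omega_{\rm b}^2$.

### Gain at finite sideband resolution

In units $\kappa=1$, take one mechanical mode with

$$\Omega^2=\frac{17}3,\qquad\Delta^2+\frac14=\frac{14}3,\qquad4g^2|\Delta|\Omega=16 .$$

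These are the parameters of the example in the main text. The system is stable, since $\mu(0)\nu(0)=72/119<1$. Equations (3) and (5) give, without approximation,

$$\frac1\tau=1+\left[\frac{C(\omega)-20/27}{16\,\omega}\right]^2,\qquad C(\omega)=\omega^6-14\omega^4+53\omega^2-48 .$$

The factorizations

$$C(\omega)\mp8\omega=(\omega^2\mp2\omega-3)(\omega^2\pm\omega-4)^2$$

show that $|C|\le8\omega$ for $1\le\omega\le3$. In this interval the bracket has modulus at most $1/2+5/108=59/108$. Therefore $\tau>0.77$ throughout $\kappa\le\omega\le3\kappa$.
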